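\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\I{\mathcal{I}}
\def\dimh{\dim_{\rm H}}
\def\dima{\dim_{\rm A}}
\def\dimb{\overline{\dim}_{\rm B}\,}

\title{On affine embeddings into self-similar Cantor sets with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Huang and Rao conjectured that one totally disconnected self-similar set can contain an affine copy of another only if their contraction ratios are arithmetically related. We show that this is false when overlaps are allowed, and that no restriction on the ratios survives. For every $s<1$ we construct a self-similar Cantor set in the line which contains a similar copy of \emph{every} bounded set of upper box dimension at most $s$. The examples are explicit: they are built from two integer bases, with one digit omitted in each. The proof describes the attractor by an oriented percolation process. The Chinese remainder theorem is used first to produce a gap in every interval, and then to show that the number of gaps grows with an arbitrarily small exponent.

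\medskip
\noindent\emph{AMS Classification 2020:} 28A80 (primary); 28A78, 11A63 (secondary).
\end{abstract}

\section{Introduction}

A self-similar Cantor set is expected to be a rigid object. Its contraction ratios single out certain scales, and it should have no room for a set which is organised around unrelated scales. This principle goes back to Furstenberg \cite{Furstenberg}, and it has been confirmed in many cases where the pieces of the set are well separated. This paper concerns what happens when the pieces overlap.

An \emph{iterated function system} (IFS) on $\R$ is a finite family $\{S_i\}_{i\in\I}$ of maps $S_i(x)=c_ix+b_i$ with $0<|c_i|<1$. The numbers $|c_i|$ are its \emph{contraction ratios}. Its \emph{attractor} is the unique non-empty compact set $F$ with
\[
F=\bigcup_{i\in\I}S_i(F),
\]
and such sets are called \emph{self-similar}. A self-similar set with more than one point has no isolated points. If it also has empty interior, then it is totally disconnected and we call it a \emph{self-similar Cantor set}. A \emph{similar copy} of $E\subseteq\R$ is a set $t+\lambda E$ with $\lambda\neq0$.

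For a bounded set $E$, let $N_r(E)$ be the least number of intervals of length $r$ which cover $E$. The \emph{upper box dimension} of $E$ is
\[
\dimb E=\limsup_{r\to0}\frac{\log N_r(E)}{-\log r}.
\]
We write $\dimh$ and $\dima$ for the Hausdorff and Assouad dimensions, and $|E|$ for Lebesgue measure. The Hausdorff and upper box dimensions agree for every self-similar set \cite{Falconer}.

Feng, Huang and Rao \cite[Conjecture 1.2]{FHR} gave the rigidity principle the following form. They state it in $\R^d$, and we record the case $d=1$.

\begin{conjecture}[Affine embeddings conjecture]\label{conj}
Let $E$ and $F$ be self-similar Cantor sets, generated by systems with contraction ratios $\beta_1,\dots,\beta_m$ and $\alpha_1,\dots,\alpha_k$ respectively. If $F$ contains a similar copy of $E$, then for each $j$ there are non-negative rational numbers $t_{1},\dots,t_{k}$ such that $\beta_j=\alpha_1^{t_1}\cdots\alpha_k^{t_k}$.
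\end{conjecture}

Several special cases were proved in \cite{FHR}. Feng and Xiong \cite{FengXiong} proved the conjecture for strongly separated $F$ of small dimension. The intersection theorems of Shmerkin \cite{Shmerkin} and Wu \cite{Wu} give it when $F$ is separated and has a single contraction ratio. More recently Algom, Hochman and Wu \cite{AHW} proved it for strongly separated sets with algebraic ratios. The conjecture itself asks only for total disconnectedness.

Much is now known about the size of overlapping self-similar sets. Their Hausdorff dimension in the line is determined by the recent solution of the exact overlaps conjecture \cite{OpenAI,KK}. Their local structure is governed by the following condition of Lau and Ngai \cite{LauNgai} and Zerner \cite{Zerner}. Write $S_w$ for the composition of maps along a finite word $w$.

\begin{definition}
An IFS has the \emph{weak separation property} if the identity is not an accumulation point of the set of maps $S_v^{-1}\circ S_w$.
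\end{definition}

Fraser, Henderson, Olson and Robinson \cite{FHOR} proved that a self-similar set $F\subseteq\R$ with more than one point satisfies $\dima F=\dimh F$ if this property holds, and $\dima F=1$ if it fails. Garc\'ia \cite{Garcia} treated higher dimensions. When the property fails, the proof in \cite{FHOR} finds magnifications of $F$ which become dense in an interval. Thus $F$ contains \emph{approximate} copies of every bounded set, to any accuracy. It is natural to ask whether a self-similar Cantor set can contain \emph{exact} copies of sets that have nothing to do with its construction. Our main result is that it can contain all sets below any prescribed dimension less than one.

\begin{theorem}\label{main}
For every $s<1$ there is a self-similar Cantor set $F\subseteq\R$ which contains a similar copy of every bounded set $E\subseteq\R$ with $\dimb E\le s$. In particular, every bounded subset of $\R$ of upper box dimension less than one is contained in a self-similar Cantor set.
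\end{theorem}

There is enough freedom in the construction to make Conjecture \ref{conj} fail for every $E$ of dimension less than one.

\begin{theorem}\label{mainconj}
Let $E\subseteq\R$ be a self-similar set with $\dimh E<1$, generated by an IFS with contraction ratios $\beta_1,\dots,\beta_m$. Then $E$ is contained in a self-similar Cantor set generated by an IFS with just two distinct contraction ratios $\alpha_1,\alpha_2$, such that
\[
\beta_j\notin\{\alpha_1^{t_1}\alpha_2^{t_2}:t_1,t_2\in\Q\}\qquad\text{for every }j.
\]
In particular, Conjecture \ref{conj} is false.
\end{theorem}

The failure cannot be repaired by choosing a different IFS for $F$. For $s>0$, the set in Theorem \ref{main} contains copies of the central Cantor sets of all sufficiently small ratios $\beta$, whereas only countably many numbers are products of rational powers of a given finite list. Placing the line in $\R^d$ disproves the conjecture in every dimension.

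The condition $s<1$ cannot be relaxed, since an interval has dimension one. The overlaps are also essential. A self-similar Cantor set with the weak separation property has Hausdorff dimension less than one \cite{Zerner}, and hence Assouad dimension less than one \cite{FHOR}. It therefore contains no copy even of $\{1/n:n\ge1\}$, whose Assouad dimension is one. For the same reason, our results say nothing about versions of Conjecture \ref{conj} in which a separation condition is assumed.

The sets we use are the following.

\begin{definition}\label{defF}
A pair of odd coprime integers $p,q\ge3$ is \emph{admissible} if $2p<q\le3p-2$. For such a pair, $F_{p,q}\subseteq[0,1]$ is the attractor of the IFS consisting of the maps
\[
x\mapsto\frac{x+d}{2p}\quad(0\le d<2p,\ d\ne1),\qquad
x\mapsto\frac{x+d}{2q}\quad(0\le d<2q,\ d\ne2),
\]
where $d$ denotes an integer.
\end{definition}

For example, $(p,2p+1)$ is admissible for every odd $p\ge3$. For $p\ge17$ these sets turn out to have positive Lebesgue measure and empty interior. That combination was asked about by Peres and Solomyak \cite{PeresSolomyak}; see \cite{CJPPS} for planar examples and \cite{BakerSidorov} for an infinitely generated one. Positive measure is far from enough for our purposes, since even a set of full measure need not contain a similar copy of the middle third Cantor set \cite{GLW}. What we need is a strong bound on the number of gaps.

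Theorem \ref{main} has two halves. Section \ref{dense} shows that $F_{p,q}$ has a gap in every interval. Section \ref{few} shows that it has very few gaps, and deduces Theorems \ref{main} and \ref{mainconj}. In Section \ref{examples} we give a numerical example, show that our estimate for $F_{p,q}$ has the right order, and list some questions which remain open.

Two standard ideas enter the proofs. Arranging an orbit of two commuting multiplications as a planar array is familiar from the work of Rudolph \cite{Rudolph}. Following the two edges of a cluster is a basic device in oriented percolation, see Durrett \cite{Durrett}. No results from these theories are used.

\section{Gaps in Every Interval}\label{dense}

In this section and the next we fix an admissible pair and write $F=F_{p,q}$. We begin by showing that the complement of $F$ contains periodic families of intervals with arbitrarily short period.

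\begin{theorem}\label{thmdense}
There is $\delta>0$ with the following property. For every $n\ge0$ there is an open interval $J_n$ of length $\delta(2pq)^{-n}$ such that
\[
F\cap 2^{-n}(J_n+\Z)=\emptyset .
\]
In particular, $F$ is a self-similar Cantor set.
\end{theorem}

We first describe $F$ in terms of the inverse maps. Write $\{x\}$ for the fractional part of $x$, and let
\[
A=\Big[\frac1{2p},\frac2{2p}\Big),\qquad B=\Big[\frac2{2q},\frac3{2q}\Big)
\]
be the intervals of the two omitted digits. From a point $z\in[0,1)$ we allow the following \emph{moves}:
\[
z\to\{2pz\}\quad\text{if }z\notin A,\qquad\qquad z\to\{2qz\}\quad\text{if }z\notin B.
\]
We say that $z$ \emph{survives} if there is an infinite sequence of moves starting at $z$.

\begin{lemma}\label{survive}
Every surviving point belongs to $F$, and every irrational point of $F$ survives.
\end{lemma}

\begin{proof}
If $z\to z'$ is a move, then $z=S(z')$ for one of the maps $S$ in Definition \ref{defF}. A surviving point therefore lies in sets $S_w([0,1])$ for arbitrarily long words $w$, and so lies in $F$.

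Conversely, let $z\in F$ be irrational. Then $z=S(z')$ for one of the maps $S$ and some $z'\in F$. The point $z'$ is irrational, so $0<z'<1$. If $S(x)=(x+d)/2p$, then $\lfloor2pz\rfloor=d\neq1$ and $z'=\{2pz\}$, so $z\to z'$ is a move. The other base is handled in the same way. Repeating this gives an infinite sequence of moves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdense}]
Let $\xi=1/(2p-1)$, which is the fixed point of $z\mapsto(z+1)/2p$. It is an interior point of $A$. Since $2p<q\le3p-2$, it is also an interior point of $B$. As $B$ is an interval containing $\xi$,
\begin{equation}\label{Binv}
\frac{B+1}{2p}\subseteq B .
\end{equation}
Choose $0<\delta<\frac1{2p}-\frac1q$ so small that $A\cap B$ contains an open interval $J_0$ of length $\delta$.

We construct intervals $J_n=(J_{n-1}+k_n)/2pq$, with $k_n\in\Z$, such that
\begin{equation}\label{walls}
p^nJ_n\subseteq A+\Z\qquad\text{and}\qquad q^nJ_n\subseteq B+\Z .
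\end{equation}
This holds for $n=0$. Suppose that it holds for $n-1$. Since $J_{n-1}$ is connected, $q^{n-1}J_{n-1}\subseteq B+m$ for a single integer $m$. For $k\in\Z$ put $J(k)=(J_{n-1}+k)/2pq$. Then
\[
q^nJ(k)\subseteq\frac{B+m+q^{n-1}k}{2p}.
\]
As $q$ is coprime to $2p$, there is $k_0$ with $m+q^{n-1}k_0\equiv1\pmod{2p}$. By \eqref{Binv}, the second inclusion in \eqref{walls} holds for $J(k_0+2ph)$, whatever the integer $h$. On the other hand,
\[
p^nJ(k_0+2ph)=p^nJ(k_0)+\frac{p^nh}{q}.
\]
As $p$ is coprime to $q$, the numbers $p^nh/q$ run through all multiples of $1/q$ modulo one. The interval $p^nJ(k_0)$ has length $\delta(2q)^{-n}\le\delta$, and $\delta+1/q<|A|$. So for some $h$ the first inclusion in \eqref{walls} holds too. This completes the construction.

For $u\in J_n$ define
\[
W_n(u)=\big\{\,\{p^{n-j}q^ju\}:0\le j\le n\,\big\}.
\]
We claim that no point of $W_n(u)$ survives. For $n=0$ this is clear, because no move is possible from $A\cap B$. Let $n\ge1$ and put $u'=2pqu-k_n\in J_{n-1}$. Consider $z=\{p^{n-j}q^ju\}$. If $j=0$, then multiplication by $2p$ is forbidden by \eqref{walls}. If $j\ge1$, then
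\[
\{2pz\}=\{p^{n-j}q^{j-1}u'\}\in W_{n-1}(u').
\]
Similarly, multiplication by $2q$ is forbidden if $j=n$, while for $j\le n-1$
\[
\{2qz\}=\{p^{n-1-j}q^{j}u'\}\in W_{n-1}(u').
\]
Thus every move from $W_n(u)$ lands in $W_{n-1}(u')$, and the claim follows by induction.

Now let $x\in[0,1)$ satisfy $2^nx\in u+\Z$ with $u\in J_n$. Any sequence of $n$ moves takes $x$ to a point of the form
\[
\{(2p)^{n-j}(2q)^jx\}=\{p^{n-j}q^ju\}\in W_n(u).
\]
So $x$ does not survive. By Lemma \ref{survive}, the open set $2^{-n}(J_n+\Z)$ contains only rational points of $F$. But $F$ contains $0$ and $1$, so it is perfect, and an open set which meets a perfect set does so in uncountably many points. Hence $2^{-n}(J_n+\Z)$ is disjoint from $F$. Letting $n\to\infty$ shows that $F$ has empty interior.
\end{proof}

\section{Counting the Gaps}\label{few}

We now show that the gaps of $F$ are rare. The important feature of the next theorem is that the constant $32$ does not depend on $p$ or $q$.

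\begin{theorem}\label{thmfew}
The set $[0,1)\setminus F$ is contained in a union $\bigcup_{n\ge0}Y_n$, where $Y_n$ is a union of at most $32^n$ intervals of length $(2p)^{-n-1}$.
\end{theorem}

Put
\[
\sigma=\frac{\log32}{\log2p},
\]
so that $\sigma<1$ for $p\ge17$, and $\sigma\to0$ as $p\to\infty$. Theorem \ref{thmfew} leads to the following quantitative form of Theorem \ref{main}.

\begin{theorem}\label{thmembed}
Let $p\ge17$, and let $E\subseteq\R$ be bounded with $\dimb E<1-\sigma$. Then
\[
\liminf_{\lambda\downarrow0}\big|\{t\in\R:t+\lambda E\subseteq F\}\big|\ \ge\ 1-\frac1{2p-32}\ >0 .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thmfew}}

Fix $x\in[0,1)$. For integers $i,j\ge0$ write
\[
(2p)^i(2q)^jx=N_{i,j}+z_{i,j},\qquad N_{i,j}\in\Z,\quad z_{i,j}\in[0,1).
\]
Then
\begin{equation}\label{digits}
N_{i+1,j}=2pN_{i,j}+\lfloor2pz_{i,j}\rfloor,\qquad
N_{i,j+1}=2qN_{i,j}+\lfloor2qz_{i,j}\rfloor .
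\end{equation}
We call $(i,j)$ the \emph{site} in column $i$ and row $j$, and we call $i+j$ its \emph{level}. The horizontal edge from $(i,j)$ to $(i+1,j)$ is \emph{open} if $z_{i,j}\notin A$. The vertical edge from $(i,j)$ to $(i,j+1)$ is \emph{open} if $z_{i,j}\notin B$. Sequences of moves starting at $x$ correspond to oriented paths of open edges starting at $(0,0)$. Let
\[
R_n=\{\,j:\text{some open path from }(0,0)\text{ reaches }(n-j,j)\,\}.
\]
Thus $R_0=\{0\}$. By K\"onig's lemma, $x$ survives if and only if every $R_n$ is non-empty.

The omitted digits were chosen to have opposite parity. This makes each $R_n$ an interval of integers.

\begin{lemma}\label{interval}
Suppose that $R_n=[l,r]\cap\Z$, where $l\le r$ are integers. Then
\[
R_{n+1}=\big[\,l+1_A(z_{n-l,l}),\ r+1-1_B(z_{n-r,r})\,\big]\cap\Z .
\]
In particular, $R_{n+1}$ is empty if and only if $l=r$ and $z_{n-l,l}\in A\cap B$.
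\end{lemma}

\begin{proof}
Let $i,j\ge1$. By \eqref{digits}, the horizontal edge into $(i,j)$ is closed exactly when $N_{i,j}\equiv1\pmod{2p}$, and the vertical edge into $(i,j)$ is closed exactly when $N_{i,j}\equiv2\pmod{2q}$. The first condition makes $N_{i,j}$ odd and the second makes it even. So at least one of the two edges is open.

Clearly $R_{n+1}\subseteq[l,r+1]$. If $l<j\le r$, then both predecessors of $(n+1-j,j)$ are reached, and so $j\in R_{n+1}$. For $j=l$ the only predecessor which is reached is $(n-l,l)$, and the edge from it is horizontal. For $j=r+1$ the only predecessor which is reached is $(n-r,r)$, and the edge from it is vertical. This gives the formula.
\end{proof}

Let $X_n$ be the set of $x\in[0,1)$ for which $R_n\ne\emptyset$ and $R_{n+1}=\emptyset$. By Lemma \ref{survive},
\[
[0,1)\setminus F\subseteq\bigcup_{n\ge0}X_n ,
\]
so it suffices to cover $X_n$ by $32^n$ intervals of length $(2p)^{-n-1}$.

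Let $x\in X_n$. By Lemma \ref{interval} we can write $R_m=[l_m,r_m]\cap\Z$ for $0\le m\le n$, and $l_n=r_n$. Put $b=l_n$ and $a=n-b$. Then
\begin{equation}\label{hole}
z_{a,b}\in A\cap B .
\end{equation}
The sites $(m-l_m,l_m)$, for $0\le m\le n$, form an oriented lattice path $L$ from $(0,0)$ to $(a,b)$. The sites $(m-r_m,r_m)$ form a second such path $U$. By Lemma \ref{interval}, every vertical step of $L$ starts at a site where $z\in A$, and every horizontal step of $U$ starts at a site where $z\in B$.

For $1\le j\le b$, let $(c_j,j)$ be the first site of $L$ in row $j$. For $1\le i\le a$, let $(i,h_i)$ be the first site of $U$ in column $i$. Then $z_{c_j,j-1}\in A$ and $z_{i-1,h_i}\in B$. Since $2<q/p<3$, we have $2qA\subseteq[2,6)$ and $2pB\subseteq[0,2)$. It follows from \eqref{digits} that
\begin{equation}\label{forced}
N_{c_j,j}\bmod2q\in\{2,3,4,5\},\qquad N_{i,h_i}\bmod2p\in\{0,1\}.
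\end{equation}

The path $L$ therefore leaves very few choices for one digit in each row, and $U$ does the same in each column. We will see that these digits determine $N_{a,b}$, up to its residue modulo $2^n$. The reason is that the two paths do not cross.

\begin{lemma}\label{order}
If $1\le i\le a$ and $1\le j\le b$, then $c_j\ge i$ or $h_i\ge j$.
\end{lemma}

\begin{proof}
Suppose that $c_j<i$ and $h_i<j$, and put $m=i+j-1<n$. The path $L$ enters row $j$ at level $c_j+j\le m$, so $l_m\ge j$. The path $U$ enters column $i$ at level $i+h_i\le m$, so $m-r_m\ge i$, that is, $r_m\le j-1$. This contradicts $l_m\le r_m$.
\end{proof}

Define the \emph{record} of $x\in X_n$ to consist of the paths $L$ and $U$, the residue of $N_{a,b}$ modulo $2^n$, and the $b+a$ residues appearing in \eqref{forced}.

\begin{lemma}\label{record}
Two points of $X_n$ with the same record have the same value of $N_{a,b}$.
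\end{lemma}

\begin{proof}
Let $x$ and $x'$ have the same record, and use primes for the quantities belonging to $x'$. The numbers $a,b,c_j,h_i$ are the same for both points. Put $\Delta=N_{a,b}-N'_{a,b}$. For $i\le a$ and $j\le b$ let
\[
M_{i,j}=(2p)^{a-i}(2q)^{b-j}.
\]
Then $N_{i,j}=\lfloor N_{a,b}/M_{i,j}\rfloor$, and likewise for $x'$. Consequently
\begin{equation}\label{quotient}
N_{i,j}-N'_{i,j}=\Delta/M_{i,j}\qquad\text{whenever }M_{i,j}\text{ divides }\Delta .
\end{equation}

Let $u$ be the largest integer in $[0,a]$ such that $p^u$ divides $\Delta$, and let $v$ be the largest integer in $[0,b]$ such that $q^v$ divides $\Delta$. The records agree, so $2^n$ divides $\Delta$. As $2$, $p$ and $q$ are pairwise coprime, $2^np^uq^v$ divides $\Delta$.

Suppose that $(u,v)\ne(a,b)$, and put $i=a-u$ and $j=b-v$. Then at least one of the following holds:
\[
\text{(i) } j\ge1\text{ and }c_j\ge i,\qquad\qquad\text{(ii) } i\ge1\text{ and }h_i\ge j .
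\]
Indeed, (i) holds if $i=0$, (ii) holds if $j=0$, and otherwise Lemma \ref{order} applies.

In case (i) we have $a-c_j\le u$, so $M_{c_j,j}=(2p)^{a-c_j}(2q)^v$ divides $\Delta$. The records agree, so $q$ divides $N_{c_j,j}-N'_{c_j,j}$. By \eqref{quotient}, $q^{v+1}$ divides $\Delta$. Since $v<b$, this contradicts the choice of $v$.

In case (ii) we have $b-h_i\le v$, so $M_{i,h_i}=(2p)^u(2q)^{b-h_i}$ divides $\Delta$. Now $p$ divides $N_{i,h_i}-N'_{i,h_i}$, and \eqref{quotient} shows that $p^{u+1}$ divides $\Delta$. Since $u<a$, this contradicts the choice of $u$.

Hence $2^np^aq^b=(2p)^a(2q)^b$ divides $\Delta$. Both $N_{a,b}$ and $N'_{a,b}$ lie in $[0,(2p)^a(2q)^b)$, so $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfew}]
There are at most $2^n$ choices for each of $L$ and $U$, and $2^n$ residues modulo $2^n$. Given the paths, there are at most $4^b2^a\le4^n$ choices for the residues in \eqref{forced}. So there are at most $32^n$ records. By Lemma \ref{record} and \eqref{hole}, all the points of $X_n$ with a given record lie in a single interval
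\[
\frac{N_{a,b}+A}{(2p)^a(2q)^b},
\]
and its length is at most $(2p)^{-n-1}$.
\end{proof}

\subsection{Proofs of the embedding theorems}

\begin{proof}[Proof of Theorem \ref{thmembed}]
After a translation and a dilation we may assume that $E\subseteq[0,1]$. Choose $s$ with $\dimb E<s<1-\sigma$, and choose $C$ so that $N_r(E)\le Cr^{-s}$ for $0<r\le1$. For $0<\lambda<1$ we then also have $N_r(\lambda E)\le Cr^{-s}$. Put $\rho_n=(2p)^{-n-1}$.

The set $T_\lambda=\{t:t+\lambda E\subseteq F\}$ is closed. If $0\le t<1-\lambda$, then $t+\lambda E\subseteq[0,1)$. So Theorem \ref{thmfew} gives
\[
[0,1-\lambda)\setminus T_\lambda\subseteq\bigcup_{n\ge0}(Y_n-\lambda E).
\]
We estimate each term in two ways. Covering $\lambda E$ by one interval of length $\lambda$ gives
\[
|Y_n-\lambda E|\le32^n(\rho_n+\lambda).
\]
Covering it by intervals of length $\rho_n$, and using $32=(2p)^\sigma$, gives
\[
|Y_n-\lambda E|\le32^n\cdot C\rho_n^{-s}\cdot2\rho_n\le2C(2p)^{-n(1-s-\sigma)} .
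\]
The second bound is summable in $n$ and does not depend on $\lambda$. We may therefore let $\lambda\to0$ term by term in the first, and obtain
\[
\limsup_{\lambda\downarrow0}\sum_{n\ge0}|Y_n-\lambda E|\le\sum_{n\ge0}32^n\rho_n=\frac1{2p-32}\le\frac12 .
\]
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an odd $p\ge17$ so large that $s<1-\sigma$, and let $q=2p+1$. By Theorem \ref{thmdense}, $F_{p,q}$ is a self-similar Cantor set. By Theorem \ref{thmembed}, it contains a similar copy $t+\lambda E$ of every bounded $E$ with $\dimb E\le s$. Then $E$ itself is contained in $(F_{p,q}-t)/\lambda$, which is a self-similar Cantor set with the same contraction ratios.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainconj}]
If some positive integer power of $\beta_j$ is rational, then all its rational positive integer powers involve the same finite set of primes. Choose distinct odd primes $P$ and $Q$ which do not occur in this way for any $j$.

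Since $\log Q/\log P$ is irrational, there are arbitrarily large $k$ and $l$ with $2<Q^l/P^k<5/2$. Put $p=P^k$ and $q=Q^l$. For large $k$ this pair is admissible, $p\ge17$, and $\dimb E=\dimh E<1-\sigma$. As in the previous proof, $E$ is contained in a self-similar Cantor set with contraction ratios $\alpha_1=1/2p$ and $\alpha_2=1/2q$.

Suppose that $\beta_j=\alpha_1^{t_1}\alpha_2^{t_2}$ with $t_1,t_2\in\Q$. Then $\beta_j^{M}=(2p)^{e}(2q)^{f}$ for some integers $M\ge1$, $e$ and $f$. This is a rational power of $\beta_j$, so it involves neither $P$ nor $Q$. Hence $e=f=0$ and $\beta_j=1$, which is absurd.
\end{proof}

\section{Examples}\label{examples}

We first give a concrete counterexample to Conjecture \ref{conj}. We then examine how far the embedding property of $F_{p,q}$ extends, and describe a dual property concerning sums.

\subsection{The middle third Cantor set}

Take $p=16385$ and $q=32771$. Then $2p>32^3$, so $\sigma<1/3$. The middle third Cantor set has dimension $\log2/\log3<2/3$. By Theorem \ref{thmembed} it has a similar copy inside the Cantor set $F_{p,q}$. The contraction ratios of $F_{p,q}$ are
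\[
\frac1{32770}\qquad\text{and}\qquad\frac1{65542},
\]
and neither denominator is divisible by $3$. The same set contains a similar copy of the central Cantor set of ratio $\beta$ for every $0<\beta\le1/3$, and of the sequence $\{1/n:n\ge1\}$.

\subsection{The loss in dimension has the right order}

Let $s(F)$ be the supremum of those $s$ for which $F$ contains a similar copy of every bounded set of upper box dimension at most $s$.

\begin{proposition}
For every admissible pair with $p\ge17$,
\[
1-\frac{\log32}{\log2p}\ \le\ s(F_{p,q})\ \le\ 1-\frac{\log2}{\log4pq}.
\]
In particular, $1-s(F_{p,q})$ is comparable to $1/\log p$.
\end{proposition}

\begin{proof}
The lower bound is Theorem \ref{thmembed}. For the upper bound let $\kappa>0$ and $E=\{m^{-\kappa}:m\ge1\}$, so that $\dimb E=1/(1+\kappa)$. There is a constant $C$ such that, for $0<\rho\le1$, every subinterval of $[0,\rho]$ which misses $E$ has length at most $C\rho^{1+1/\kappa}$.

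Suppose that $t+\lambda E\subseteq F_{p,q}$ with $\lambda\ne0$. For large $n$ take $\rho=2^{1-n}/|\lambda|$. The interval $t+\lambda[0,\rho]$ has length $2^{1-n}$, so it contains a component of the set $2^{-n}(J_n+\Z)$ from Theorem \ref{thmdense}. This component misses $t+\lambda E$ and has length $\delta(4pq)^{-n}$. Hence
\[
\delta(4pq)^{-n}\le C'\,2^{-n(1+1/\kappa)}
\]
for all large $n$, with $C'$ independent of $n$. It follows that $1+1/\kappa\le\log4pq/\log2$, which is equivalent to $\dimb E\le1-\log2/\log4pq$.
\end{proof}

\subsection{Sums with thin sets}

Theorem \ref{thmembed} says that $F_{p,q}$ contains every set which is not too large. The same gap estimate shows that it meets every set which is not too small, for a whole interval of translations.

\begin{proposition}
Let $p\ge17$, and let $K\subseteq\R$ be compact with $\dimh K>\sigma$. Then $F_{p,q}+K$ contains an interval.
\end{proposition}

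\begin{proof}
By Frostman's lemma \cite[Chapter 8]{Mattila}, there are $\tau>\sigma$, a constant $C$ and a probability measure $\mu$ on $K$ such that $\mu(I)\le C|I|^\tau$ for every interval $I$. Let $F^*\subseteq F_{p,q}$ be the set of surviving points. The sets $X_n$ of Section \ref{few} partition $[0,1)\setminus F^*$, so
\[
\varphi(t):=\mu(t-F^*)=\mu\big(t-[0,1)\big)-\sum_{n\ge0}\mu(t-X_n).
\]
Each $X_n$ is a finite union of intervals and $\mu$ has no atoms, so every term is continuous in $t$. The covering of $X_n$ found in Section \ref{few} gives $\mu(t-X_n)\le C(2p)^{-n(\tau-\sigma)}$. The series therefore converges uniformly, and $\varphi$ is continuous. By Fubini's theorem,
\[
\int\varphi(t)\,dt=|F^*|\ge1-\frac1{2p-32}>0 .
\]
So $\varphi$ is positive on some interval, and every $t$ in that interval belongs to $F_{p,q}+K$.
\end{proof}

\subsection{Future work}

Our counterexamples have dimension one and two incommensurable ratios. We do not know whether Conjecture \ref{conj} holds, with no separation hypothesis, when $\dimh F<1$ or when $F$ has a single contraction ratio.

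We also do not know whether one self-similar Cantor set can serve for all $s<1$ in Theorem \ref{main}. None of the sets $F_{p,q}$ with $p\ge17$ does. A negative answer would characterise the self-similar subsets of the line with non-empty interior as those which contain a copy of every bounded set of upper box dimension less than one.

Finally, one can ask whether every bounded subset of $\R^d$ of upper box dimension less than one lies in a totally disconnected self-similar set. The parity argument behind Lemma \ref{interval} does not extend directly to several coordinates.

\begin{thebibliography}{99}

\bibitem{AHW} A. Algom, M. Hochman and M. Wu, New results on embeddings of self-similar sets via renormalization, \emph{Proc. Lond. Math. Soc.} (3) \textbf{133} (2026), e70177.

\bibitem{BakerSidorov} S. Baker and N. Sidorov, An infinitely generated self-similar set with positive Lebesgue measure and empty interior, \emph{Proc. Amer. Math. Soc.} \textbf{147} (2019), 4891--4899.

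\bibitem{CJPPS} M. Cs\"ornyei, T. Jordan, M. Pollicott, D. Preiss and B. Solomyak, Positive-measure self-similar sets without interior, \emph{Ergodic Theory Dynam. Systems} \textbf{26} (2006), 755--758.

\bibitem{Durrett} R. Durrett, Oriented percolation in two dimensions, \emph{Ann. Probab.} \textbf{12} (1984), 999--1040.

\bibitem{Falconer} K. J. Falconer, Dimensions and measures of quasi self-similar sets, \emph{Proc. Amer. Math. Soc.} \textbf{106} (1989), 543--554.

\bibitem{FHR} D.-J. Feng, W. Huang and H. Rao, Affine embeddings and intersections of Cantor sets, \emph{J. Math. Pures Appl.} \textbf{102} (2014), 1062--1079.

\bibitem{FengXiong} D.-J. Feng and Y. Xiong, Affine embeddings of Cantor sets and dimension of $\alpha\beta$-sets, \emph{Israel J. Math.} \textbf{226} (2018), 805--826.

\bibitem{FHOR} J. M. Fraser, A. M. Henderson, E. J. Olson and J. C. Robinson, On the Assouad dimension of self-similar sets with overlaps, \emph{Adv. Math.} \textbf{273} (2015), 188--214.

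\bibitem{Furstenberg} H. Furstenberg, Intersections of Cantor sets and transversality of semigroups, in \emph{Problems in Analysis}, Princeton University Press, 1970, 41--59.

\bibitem{GLW} J. Gallagher, C.-K. Lai and E. Weber, On a topological Erd\H{o}s similarity problem, \emph{Bull. Lond. Math. Soc.} \textbf{55} (2023), 1104--1119.

\bibitem{Garcia} I. Garc\'ia, Assouad dimension and local structure of self-similar sets with overlaps in $\R^d$, \emph{Adv. Math.} \textbf{370} (2020), 107244.

\bibitem{KK} S. Kittle and C. Kogler, The exact overlaps conjecture for self-similar measures on the real line, preprint (2026), arXiv:2610.10511.

\bibitem{LauNgai} K.-S. Lau and S.-M. Ngai, Multifractal measures and a weak separation condition, \emph{Adv. Math.} \textbf{141} (1999), 45--96.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

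\bibitem{OpenAI} OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint (2026), github.com/openai/math.

\bibitem{PeresSolomyak} Y. Peres and B. Solomyak, Problems on self-similar sets and self-affine sets: an update, in \emph{Fractal Geometry and Stochastics II}, Birkh\"auser, 2000, 95--106.

\bibitem{Rudolph} D. J. Rudolph, $\times2$ and $\times3$ invariant measures and entropy, \emph{Ergodic Theory Dynam. Systems} \textbf{10} (1990), 395--406.

\bibitem{Shmerkin} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} \textbf{189} (2019), 319--391.

\bibitem{Wu} M. Wu, A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets, \emph{Ann. of Math.} \textbf{189} (2019), 707--751.

\bibitem{Zerner} M. P. W. Zerner, Weak separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 3529--3539.

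\end{thebibliography}

\end{document}
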